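# The Siciak–Zakharyuta theorem for convex sets by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnússon, Sigurðardóttir and Sigurðsson proved that the two weighted extremal functions attached to a compact convex set $S$ agree on $(\mathbb C^*)^n$ exactly when the rational points are dense in $S$. We give a short proof that solves no $\bar\partial$-equation and assumes no case of the classical Siciak–Zakharyuta theorem. The polynomials come from a dimension count. We also show that the supplementary assertion of their theorem, about the coordinate hyperplanes, is false as stated, and we prove its conclusion in the cases to which they apply it.

## 1. Statement and background

Let $S\subset\mathbb R^n_+$ be compact and convex with $0\in S$. For compact $T\subset\mathbb R^n$ put
$$h_T(x)=\max_{s\in T}\langle s,x\rangle,\qquad \mathcal P^T_m=\operatorname{span}\{z^\alpha:\alpha\in mT\cap\mathbb Z^n\}.$$
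Let $H_S(z)=h_S(\log|z_1|,\dots,\log|z_n|)$ on $\mathbb C^{*n}=(\mathbb C\setminus\{0\})^n$. Extended by upper limits, $H_S$ is a nonnegative plurisubharmonic (psh) function on $\mathbb C^n$. Let $\mathcal L^S$ be the class of psh functions $u$ on $\mathbb C^n$ with $u\le H_S+c$ for some constant $c$.

A weight $q:E\to\mathbb R\cup\{+\infty\}$ on a closed set $E\subset\mathbb C^n$ is *admissible* if it is lower semicontinuous, $\{q<\infty\}$ is not pluripolar, and $q-H_S\to+\infty$ as $|z|\to\infty$ in $E$. Put
$$V=\sup\{u\in\mathcal L^S: u\le q\text{ on }E\},$$
$$\Phi=\limsup_{m\to\infty}\ \sup\{|p|^{1/m}:p\in\mathcal P^S_m,\ |p|\le e^{mq}\text{ on }E\}.$$

**Theorem A** ([MSS, Theorem 1.1]). *Let $q$ be an admissible weight on a closed set $E$. Then $V=\log\Phi$ on $\mathbb C^{*n}$ if and only if $S\cap\mathbb Q^n$ is dense in $S$.*

The theorem in [MSS] goes on to assert that the equality extends to $\mathbb C^n$ if $V$ is lower semicontinuous. The reason given is that $\Phi$ is lower semicontinuous too. But two such functions can agree on a dense open set without being equal, and the assertion is false. We replace it by the following.

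**Theorem B.**

*(a) There are a simplex $S\subset\mathbb R^3_+$ with nonempty interior and an admissible weight such that $V$ is continuous on $\mathbb C^3$ but differs from $\log\Phi$ at some point.*

*(b) For every $S$ and every admissible weight, $V$ is lower semicontinuous on $\mathbb C^n$.*

*(c) Suppose that, for some $I\subset\{1,\dots,n\}$, the set $S$ is a neighbourhood of $0$ in $\mathbb R^I_+=\{s\in\mathbb R^n_+:s_j=0\text{ for }j\notin I\}$. Then $V=\log\Phi$ on all of $\mathbb C^n$ for every admissible weight.*

Part (c) covers both cases for which [MSS] invokes the assertion: lower sets and neighbourhoods of $0$ in $\mathbb R^n_+$. In particular it contains the classical theorem. I do not determine all $S$ for which equality holds on $\mathbb C^n$.

### Previous proofs

For the standard simplex the theorem is due to Zakharyuta [Z] and Siciak [Si]; see [K, Theorem 5.1.7]. The proofs I know rest on the solution of the Levi problem or on $L^2$ estimates for $\bar\partial$. Bayraktar, Hussung, Levenberg and Perera [BHLP] stated the theorem for neighbourhoods of $0$; according to [MSS], their argument needs $S$ to be a lower set.

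The only proof of Theorem A known to me is that of [MSS]. It has three parts:

1. A factorization through a convex body in $\mathbb R^\ell_+$, using lattice subdivision, Smith normal form and a parametrization of fibres (Sections 2–4 there).
2. Reductions to a continuous weight on a regular compact subset of $\mathbb C^{*n}$, using the convergence and regularity theory of [MSSS].
3. Hörmander's theorem with a singular weight, followed by pointwise estimates for solutions of $\bar\partial$-equations (Sections 5–6 there).

### What is new

In our proof the first part shrinks to a choice of basis, and the second disappears. The third is replaced by a count that uses only the sub-mean value inequality, Stokes' theorem and Fatou's lemma.

For a suitable smooth weight, the normalized Bergman function is asymptotically bounded by a density of total mass at most $\operatorname{vol}S$. Its integral counts lattice points and is nearly $\operatorname{vol}S$. So it cannot tend to zero on an open set where the density is positive. This gives polynomials that peak *near* a prescribed point. Since $\mathcal P^S_m$ is invariant under multiplicative translations, we can move the peak exactly *to* that point.

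The local bound and its comparison with the dimension are due to Berndtsson [Bt] and Berman [Be, Section 3], who used them to study Bergman measures. We prove the version we need in full. Convolution in logarithmic coordinates appears in [MSSS, Section 5], and a gluing similar to ours appears in [Sn, Section 2].

To my knowledge, the derivation of the Siciak–Zakharyuta theorem from this count is new, as are Theorem B(a) and B(b). Part (b) answers a question raised in [MSS] and [Sn]. The proof of Theorem A is complete at the end of Section 4.

## 2. The count

In Sections 2 and 3, $S$ may be any compact convex subset of $\mathbb R^n$ containing $0$, so $\mathcal P^S_m$ consists of Laurent polynomials. We identify $\mathbb C^{*n}$ with
$$X=\mathbb C^n/2\pi i\mathbb Z^n$$
by $z_j=e^{\zeta_j}$, where $\zeta=x+iy$. Derivatives, convolutions and Lebesgue measure on $X$ refer to $\zeta$. We write $h$ for the function $h_S(x)$ on $X$.

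Fix $C_0$ with $\#(mS\cap\mathbb Z^n)\le e^{C_0m}$ for all $m\ge1$. The coefficients of a Laurent polynomial are bounded by its maximum on the unit torus $\mathbb T^n=\{x=0\}$. Hence
$$|p|\le e^{m(C_0+h_T(x))}\max_{\mathbb T^n}|p|\qquad(p\in\mathcal P^T_m,\ T\subset S).\tag{1}$$

**Lemma 1.** *Suppose that $S$ has nonempty interior. Let $\phi$ be a smooth psh function on $X$ such that*

- *$\phi-h$ and the derivatives of $\phi$ of orders $2$ and $3$ are bounded;*
- *outside a compact set $\phi=g(x)$, where $g$ is smooth and convex on $\mathbb R^n$ and $\nabla g(\mathbb R^n)\subset S$.*

*Let $D$ be a nonempty open set on which $\phi$ is strictly psh. Then there are $w\in D$ and $\kappa>0$ such that, for infinitely many $m$, some $p\in\mathcal P^S_m$ satisfies*
$$|p|\le e^{m\phi}\ \text{ on }X,\qquad |p(w)|\ge\kappa e^{m\phi(w)}.$$

*Proof.* **The mass.** Put $\mu=(2/\pi)^n\det(\phi_{j\bar k})\ge0$. Since $\phi-g$ has compact support, $(i\partial\bar\partial\phi)^n-(i\partial\bar\partial g)^n$ is the differential of a compactly supported form. By Stokes' theorem and $g_{j\bar k}=\frac14g_{x_jx_k}$,
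$$\int_X\mu=\Big(\frac2\pi\Big)^n\frac{(2\pi)^n}{4^n}\int_{\mathbb R^n}\det\nabla^2g=\int_{\mathbb R^n}\det\nabla^2g\le\operatorname{vol}S.\tag{2}$$
The last step is the change of variables $s=\nabla g(x)$, which by convexity is injective on the open set $\{\det\nabla^2g>0\}$.

**The Bergman function.** Since $\int_D\mu>0$, we can choose a convex body $T$ in the interior of $S$ with
$$\operatorname{vol}T>\operatorname{vol}S-\int_D\mu.\tag{3}$$
Then $h_T\le h-r|x|$ for some $r>0$. So
$$\|p\|^2=m^n\int_X|p|^2e^{-2m\phi}$$
is finite on $\mathcal P^T_m$. For an orthonormal basis $(p_j)$ of this space put
$$B_m=\sum_j|p_j|^2e^{-2m\phi}=\max_{\|p\|\le1}|p|^2e^{-2m\phi}.$$
The two expressions agree by Cauchy–Schwarz. The first gives
$$\int_XB_m=m^{-n}\,\#(mT\cap\mathbb Z^n)\longrightarrow\operatorname{vol}T.\tag{4}$$

**The local bound.** At any $w\in X$, Taylor's formula gives
$$\phi(w+\tau)\le\operatorname{Re}Q_w(\tau)+L_w(\tau)+A|\tau|^3.$$
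Here $Q_w$ is a holomorphic polynomial with $Q_w(0)=\phi(w)$, $L_w(\tau)=\sum\phi_{j\bar k}(w)\tau_j\bar\tau_k$, and $A$ is independent of $w$.

On each circle $\{e^{i\theta}\tau\}$ the function $L_w$ is constant, and the mean of $|p(w+\tau)e^{-mQ_w(\tau)}|^2$ is at least its value at $0$. Integrate over the ball $|\tau|<R/\sqrt m$, where $R\le\sqrt m$, and rescale. This gives
$$\|p\|^2\ge e^{-2AR^3/\sqrt m}\,|p(w)|^2e^{-2m\phi(w)}\int_{|\tau|<R}e^{-2L_w(\tau)}.$$
Taking $R=1$ shows that $B_m\le C_1$ on $X$, with $C_1$ independent of $m$. Letting $m\to\infty$ and then $R\to\infty$ shows that
$$\limsup_{m\to\infty}B_m(w)\le\Big(\int_{\mathbb C^n}e^{-2L_w}\Big)^{-1}=\mu(w).\tag{5}$$
If $L_w$ is degenerate, the integral is infinite and $\mu(w)=0$.

**Conclusion.** If $\|p\|\le1$, then $|p|\le\sqrt{C_1}\,e^{m\phi}$ on $\mathbb T^n$. Since $\phi-h$ is bounded, (1) gives $B_m\le e^{m(C_2-2r|x|)}$ with $C_2$ independent of $m$. Thus the $B_m$ have a common integrable majorant: $C_1$ on the compact set $2r|x|\le C_2$, and $e^{C_2-2r|x|}$ elsewhere.

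Suppose that $B_m\to0$ at every point of $D$. Then (4), Fatou's lemma for upper limits, (5) and (2) give
$$\operatorname{vol}T\le\int_{X\setminus D}\mu\le\operatorname{vol}S-\int_D\mu,$$
contrary to (3). So $\limsup B_m(w)>0$ for some $w\in D$. Take $p$ attaining the maximum that defines $B_m(w)$, and divide it by $\sqrt{C_1}$. ∎

## 3. Peaking at a prescribed point

For psh $u$ on $X$ put $u^\delta(\zeta)=\max_{|\tau|\le\delta}u(\zeta+\tau)$.

**Proposition 2.** *Suppose that $S\cap\mathbb Q^n$ is dense in $S$. Let $u$ be psh on $X$ with $h\le u\le h+c$. Let $a\in X$ and $\varepsilon,\delta>0$. Then, for infinitely many $m$, some $p\in\mathcal P^S_m$ satisfies*
$$|p|\le e^{mu^\delta}\ \text{ on }X,\qquad |p(a)|\ge e^{m(u(a)-\varepsilon)}.$$

*Proof.* **We may assume that $S$ has interior points.** The space $W=\operatorname{span}S$ is spanned by rational vectors, and $\mathbb Z^n/(W\cap\mathbb Z^n)$ is torsion free. So $\mathbb Z^n$ has a basis $b_1,\dots,b_n$ whose first $d$ members span $W$. Use $\langle b_j,\zeta\rangle$ as coordinates on $X$. Since $\delta$ is arbitrary, this does not affect the statement.

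Now $S$ is a convex body in $\mathbb R^d\times\{0\}$. As a function of the last $n-d$ variables, $u$ is bounded above, hence constant by Liouville's theorem. We discard these variables. If $d=0$, then $u$ is constant and $p=e^{mu}$ works.

**The weight.** Choose a closed ball of centre $s_0$ and radius $2r>0$ in $S$, and put
$$\psi=\langle s_0,x\rangle+r\big(\sqrt{1+|x|^2}-1\big).$$
This function is strictly psh, and $\psi\le h-r|x|$. Let $v=(1-t)u+t\psi$, with $t\in(0,1)$ so small that $v(a)>u(a)-\varepsilon$. Then
$$\psi\le v\le u,\qquad v\le h+c-tr|x|.\tag{6}$$

Choose $N\ge0$ with $v>h-N$ on $|\zeta-a|\le\delta$. Let $\rho\ge0$ be a smooth radial function on $\mathbb C^n$ with integral $1$ and support in $|\tau|\le\delta/2$. Put
$$\phi=\rho*\max(v,\,h-N).$$
Then $\phi$ is smooth and psh, and $v\le\phi\le u^{\delta/2}$.

By (6), outside a compact set $\phi$ equals $g=\rho*h-N$, a smooth convex function of $x$. Since $\nabla h\in S$ almost everywhere, $\nabla g\in S$. Since $h$ is Lipschitz, $g-h$ and all derivatives of $g$ of positive order are bounded. So $\phi$ satisfies the hypotheses of Lemma 1.

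On $|\zeta-a|<\delta/2$ we have $\phi=(1-t)\rho*u+t\rho*\psi$, which is strictly psh. We may therefore take
$$D=\{\zeta:|\zeta-a|<\delta/2,\ \phi(\zeta)>u(a)-\varepsilon\},$$
an open set containing $a$.

**Moving the peak.** Let $w$, $\kappa$ and $p$ be given by Lemma 1, and put $\tilde p(\zeta)=p(\zeta+w-a)$. Translation multiplies each monomial by a constant, so $\tilde p\in\mathcal P^S_m$. Since $|w-a|<\delta/2$ and $\phi\le u^{\delta/2}$, we have $|\tilde p|\le e^{mu^\delta}$. Since $\phi(w)>u(a)-\varepsilon$, we have
$$|\tilde p(a)|\ge\kappa e^{m\phi(w)}\ge e^{m(u(a)-\varepsilon)}$$
once $m$ is large. ∎

## 4. Proof of Theorem A

We return to $S\subset\mathbb R^n_+$ and the coordinates $z$. Taking upper limits in (1) gives
$$|p|\le e^{m(C_0+H_S)}\max_{\mathbb T^n}|p|\quad\text{on }\mathbb C^n\qquad(p\in\mathcal P^S_m).\tag{7}$$
So $\frac1m\log|p|\in\mathcal L^S$ for $p\neq0$, and $\log\Phi\le V$ on $\mathbb C^n$.

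The function $q-H_S$ is lower semicontinuous on $E$ and tends to $+\infty$ at infinity, so it is bounded below. Adding a constant to $q$ adds the same constant to $V$ and to $\log\Phi$. We may thus assume that $q\ge H_S$ on $E$. Then $V\ge H_S$. Replacing $u$ by $\max(u,H_S)$, we see that $V$ is the supremum of the psh functions $u$ with
$$H_S\le u\le H_S+c\ \text{ for some }c,\qquad u\le q\ \text{ on }E.\tag{8}$$

**Sufficiency.** Fix $u$ as in (8) and $\varepsilon>0$. For each compact $K\subset E$ there is $r>0$ such that
$$u(w)\le q(z)+\varepsilon\qquad(z\in K,\ \|w-z\|_\infty\le2r).\tag{9}$$
Otherwise there would be sequences $z_k\in K$ and $w_k$, with a common limit $z\in K$, such that $u(w_k)>q(z_k)+\varepsilon$. Semicontinuity would give $u(z)\ge q(z)+\varepsilon$, contrary to (8).

Write $e^\tau z=(e^{\tau_1}z_1,\dots,e^{\tau_n}z_n)$. The formula $u^\delta(z)=\max_{|\tau|\le\delta}u(e^\tau z)$ defines an upper semicontinuous function on all of $\mathbb C^n$. Since $H_S(e^\tau z)\le H_S(z)+h_S(\operatorname{Re}\tau)$, there is $c'$ with $u^\delta\le H_S+c'$ for all $\delta\le1$. Hence $u^\delta\le q$ on $E\setminus K$, for a compact $K\subset E$ independent of $\delta\le1$. By (9), for small $\delta$,
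$$u^\delta\le q+\varepsilon\quad\text{on }E.\tag{10}$$

Now assume that $S\cap\mathbb Q^n$ is dense in $S$. Let $a\in\mathbb C^{*n}$, and take the polynomials $p$ of Proposition 2. The bound $|p|\le e^{mu^\delta}$ extends from $\mathbb C^{*n}$ to $\mathbb C^n$, because $p$ is continuous and $u^\delta$ is upper semicontinuous. By (10), $|e^{-m\varepsilon}p|\le e^{mq}$ on $E$. Therefore $\log\Phi(a)\ge u(a)-2\varepsilon$. As $u$ and $\varepsilon$ are arbitrary, $\log\Phi(a)\ge V(a)$.

**Necessity.** This easy direction is essentially as in [MSS]. We use a standard fact [K, Proposition 5.2.1]: if a family of psh functions on $\mathbb C^n$, each at most $\log^+|z|+O(1)$, is pointwise bounded above on a non-pluripolar set, then it is locally uniformly bounded above.

Choose $\sigma>0$ with $\deg p\le\sigma m$ for all $m$ and all $p\in\mathcal P^S_m$. Apply the fact to the functions $\frac1{\sigma m}\log|p|$, where $0\ne p\in\mathcal P^S_m$ and $|p|\le e^{mq}$ on $E$. It shows that $|p|^{1/m}$ is bounded on $\mathbb T^n$, uniformly in these $p$ and $m$.

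The set $T=\overline{S\cap\mathbb Q^n}$ is compact and convex, and $\mathcal P^S_m=\mathcal P^T_m$. So (1) gives $\log\Phi\le h_T(x)+C$ on $\mathbb C^{*n}$, whereas $V\ge h_S(x)$. If $T\ne S$, then $h_T(\xi)<h_S(\xi)$ for some $\xi\in\mathbb R^n$. Hence $\log\Phi<V$ where $x=t\xi$ and $t$ is large. ∎

## 5. The coordinate hyperplanes: proof of Theorem B

### (a) The counterexample

Let $E$ be the closed unit polydisc in $\mathbb C^3$, let $q=0$, and let
$$S=\operatorname{conv}\{(0,0,0),\ (1,\sqrt2,0),\ (0,0,1),\ (1,0,1)\}.$$
This simplex has nonempty interior, so its rational points are dense. The function
$$H_S=\log\max\{1,\ |z_1||z_2|^{\sqrt2},\ |z_3|,\ |z_1z_3|\}$$
is continuous and vanishes on $E$.

We check that $V=H_S$, a special case of [MSSS, Proposition 4.3]. Let $u\in\mathcal L^S$ with $u\le0$ on $E$, and let $x,y\in\mathbb R^3$. The subharmonic function
$$\lambda\mapsto u(e^{\lambda x+iy})-h_S(x)\operatorname{Re}\lambda$$
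is bounded above on $\operatorname{Re}\lambda\ge0$ and is at most $0$ on the imaginary axis. By Phragmén–Lindelöf it is at most $0$ at $\lambda=1$. So $u\le H_S$ on $\mathbb C^{*3}$, and then everywhere by the sub-mean value inequality.

As $\sqrt2$ is irrational, the only $\alpha\in mS\cap\mathbb Z^3$ with $\alpha_3=0$ is $\alpha=0$. So every $p\in\mathcal P^S_m$ is constant on the plane $z_3=0$, which meets $E$. Hence
$$\log\Phi(2,1,0)=0<\log2=V(2,1,0).\qquad∎$$

### (b) Lower semicontinuity

Let $u$ satisfy (8). For continuous $\rho\ge0$ with compact support in $X$, the function
$$u_\rho(z)=\int_Xu(e^\tau z)\rho(\tau)$$
is finite and psh on $\mathbb C^n$. We claim that it is continuous. Only lower semicontinuity needs proof.

Suppose first that $\rho$ depends only on $\operatorname{Re}\tau$, so that $u_\rho$ depends only on $|z_1|,\dots,|z_n|$. After permuting coordinates, write a given point as $(a',0)$, where $a'$ has no zero entry. The sub-mean value inequality gives $u_\rho(z',z'')\ge u_\rho(z',0)$. The right side is a finite convex function of the $\log|z'_j|$, hence continuous at $a'$. So $u_\rho$ is lower semicontinuous at $(a',0)$.

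A general $\rho$ is dominated by some $\tilde\rho$ of this special kind. Then $u_\rho=u_{\tilde\rho}-u_{\tilde\rho-\rho}$ is a continuous function minus an upper semicontinuous one. This proves the claim.

Finally let $\rho$ be radial, with integral $1$ and support in $|\tau|\le\delta$. Then $u\le u_\rho\le u^\delta$. By (10), for small $\delta$ the function $u_\rho-\varepsilon$ belongs to $\mathcal L^S$ and is at most $q$ on $E$. So $V$ is a supremum of continuous functions. ∎

### (c) Equality everywhere

The rational points are dense in $S$, so Proposition 2 applies. We take a polynomial that peaks at a nearby point of $\mathbb C^{*n}$ and pass to a derivative of low order. Fix $a\in\mathbb C^n$, $u$ as in (8), and $\varepsilon\in(0,1)$.

There is $\eta>0$ such that
$$s\in S,\quad s'\in\mathbb R^I_+,\quad\|s-s'\|_1\le\eta\quad\Longrightarrow\quad s'\in(1+\varepsilon)S.\tag{11}$$
Otherwise some points $s'_k\in\mathbb R^I_+\setminus(1+\varepsilon)S$ converge to a point $s\in S$. Fix $t<1$ close to $1$. For large $k$ the vector $s'_k-ts$ lies in $\mathbb R^I_+$ and is small, so it lies in $\varepsilon S$. Then $s'_k\in tS+\varepsilon S\subset(1+\varepsilon)S$, a contradiction.

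Now make the following choices, in order.

- Let $M\ge0$ bound $u$ at all points within $\|\cdot\|_\infty$-distance $2$ of $\mathbb T^n\cup\{a\}$. Put $\theta=e^{-(M+2)/\eta}$.
- Choose a compact $K\subset E$ with $q\ge H_S+C_0+M$ on $E\setminus K$, and choose $r\le1$ as in (9).
- Choose $b\in\mathbb C^{*n}$ with $\|b-a\|_\infty\le\theta r/2$ and $u(b)\ge u(a)$. This is possible by the sub-mean value inequality on a small torus centred at $a$.

Apply Proposition 2 at $b$, and put $f_\gamma=r^{|\gamma|}\partial_z^\gamma p/\gamma!$. As in Section 4, $|p|\le e^{mu^\delta}$ on $\mathbb C^n$. If $\delta$ is small enough, independently of $m$, Cauchy's estimates on polydiscs of radius $r$ give, for all $\gamma$,
$$|f_\gamma|\le e^{m(q+\varepsilon)}\ \text{ on }K,\qquad |f_\gamma|\le e^{mM}\ \text{ on }\mathbb T^n\cup\{a\}.\tag{12}$$

Taylor's formula at $a$ gives
$$e^{m(u(a)-\varepsilon)}\le|p(b)|\le\sum_\gamma(\theta/2)^{|\gamma|}|f_\gamma(a)|\le2^n\max_\gamma\theta^{|\gamma|}|f_\gamma(a)|.$$
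So, when $m$ is large, some $\gamma$ satisfies
$$\theta^{|\gamma|}|f_\gamma(a)|\ge e^{m(u(a)-2\varepsilon)}\ge e^{-2m}.$$
By (12) and the choice of $\theta$, this forces $|\gamma|\le\eta m$. By (11), $f_\gamma\in\mathcal P^S_k$ with $k=\lceil(1+\varepsilon)m\rceil$.

We have $|f_\gamma|\le e^{k(q+\varepsilon)}$ on all of $E$. On $K$ this follows from (12) and $q\ge0$. On $E\setminus K$ it follows from (12), (7) and the choice of $K$. Also $|f_\gamma(a)|\ge e^{m(u(a)-2\varepsilon)}$, since $\theta<1$. This holds for infinitely many $m$, so
$$\log\Phi(a)\ge\frac{u(a)-2\varepsilon}{1+\varepsilon}-\varepsilon.$$
Let $\varepsilon\to0$ and take the supremum over $u$. ∎
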